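\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{An elementary proof of Hopf's Theorem for surfaces with constant
anisotropic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Koiso and Palmer that an immersed
sphere with constant anisotropic mean curvature is homothetic to the Wulff
shape. The proof estimates one winding number by Green's formula. It needs no
elliptic theory, no isothermal coordinates and no information about the set of
umbilic points.
\end{abstract}

\section{Introduction}
A smooth positive function $\gamma$ on the unit sphere $S^2$ assigns the energy
$$ {\cal F}[X]=\int_\Sigma \gamma(\nu)\,d\Sigma $$
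to a smooth immersion $X:\Sigma\to{\bf R}^3$ of a connected, oriented surface
with unit normal $\nu$. The {\it Wulff shape} $W$ is the image of the map
$$ \tilde\chi:S^2\to{\bf R}^3,\qquad \tilde\chi(n)=D\gamma(n)+\gamma(n)\,n , $$
whose differential at $n$ is the symmetric endomorphism
$A:=D^2\gamma+\gamma I$ of $n^\perp$. The {\it convexity condition} asks that
$\tilde\chi$ be a diffeomorphism onto a smooth convex surface. Then $A$ is
nowhere singular. It is positive definite at a minimum point of $\gamma$, and
hence everywhere.

We identify $T_p\Sigma$ with $\nu(p)^\perp$ by means of $dX$, and we write $A$
for $A\circ\nu$. The {\it anisotropic mean curvature} of $X$ is
\begin{equation}\label{AMC}
\Lambda:=-{\rm Trace}\,(A\,d\nu).
\end{equation}
It is constant exactly when $X$ is critical for ${\cal F}$ under volume
preserving variations.

For $\gamma\equiv1$, Hopf \cite{H} proved that an immersed sphere with constant
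$\Lambda$ is round. Giga and Zhai \cite{GZ} extended this to $\gamma$ close to
a constant, and He and Li \cite{HL} to surfaces on which a second invariant is
also constant. The general case was settled by Koiso and Palmer \cite{KP}. We
give a new proof of their result.

\begin{theorem}\label{main}
Let $\gamma$ satisfy the convexity condition, and let $X:\Sigma\to{\bf R}^3$ be
an immersion of a closed surface of genus zero with constant anisotropic mean
curvature $\Lambda$. Then $\Lambda\neq0$, and $X$ is a diffeomorphism onto the
rescaled Wulff shape $x_0-(2/\Lambda)W$ for some $x_0\in{\bf R}^3$.
\end{theorem}

The proof in \cite{KP} uses Bers' expansion \cite{B} for solutions of elliptic
equations to show that, on any other such surface, the anisotropic umbilics
would be isolated and of negative index. This contradicts the Poincar\'e--Hopf
Theorem. G\'alvez and Mira \cite{GM} gave a concise and much more general form
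of this argument, again based on Bers' theorem. The extensions by G\'alvez,
Mira and Tassi \cite{GMT} and by Lu and Xia \cite{LX} use instead the
Bers--Nirenberg representation and the Hartman--Wintner theorem, respectively;
for the latter see also Ando \cite{A}. Another standard route to theorems of
Hopf type goes through a Cauchy--Riemann inequality in isothermal coordinates
\cite{C,ACT}. All of these arguments rest on a theorem, containing unique
continuation, which describes a solution near one of its zeros.

Our proof omits this step altogether. We remove one point which is {\it not} an
anisotropic umbilic, and take an arbitrary stereographic coordinate on the rest
of $\Sigma$. The first column of the trace free part of $A\,d\nu$ is then a map
$f$ from the plane to itself. Equality of mixed partial derivatives bounds the
Jacobian of $f$ above by $C|f|^2$ on each disc (Section 2). By Green's formula,
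the winding number of $f$ on a circle cannot then be positive (Section 3). On a
large circle, however, it equals $4$ (Section 4).

Several ingredients are borrowed. The map $Y$ of Section 2 and its differential
appear in \cite{KP}, and the metric $g$ is the usual relative metric (see
\cite{GM,LX}). The number $4$ arises as in Hopf's proof that the sphere carries
no nonzero holomorphic quadratic differential \cite{H}. Proposition \ref{wind}
is an elementary planar analogue of a step in the work of Kangasniemi and
Onninen \cite{KO}, who obtain the sign of the degree for Sobolev maps with
$|Df|^n\le K\det Df+\sigma|f|^n$. No result from these papers is used below.

\section{Anisotropic Umbilic Points}
Let $X$ have constant anisotropic mean curvature $\Lambda$, and put
$$ T:=A\,d\nu+\frac{\Lambda}{2}\,I,\qquad
   Y:=\tilde\chi\circ\nu+\frac{\Lambda}{2}\,X . $$
By (\ref{AMC}), $T$ is a trace free endomorphism field on $\Sigma$. Its zeros
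are the {\it anisotropic umbilics}. Because $\Lambda$ is constant,
\begin{equation}\label{dY}
dY=dX\circ T .
\end{equation}
Since $A$ is positive definite, $g(\xi,\eta):=\langle A^{-1}\xi,\eta\rangle$ is
a Riemannian metric on $\Sigma$. The expression
$$ g(T\xi,\eta)=\langle d\nu(\xi),\eta\rangle+\frac{\Lambda}{2}\,g(\xi,\eta) $$
is symmetric in $\xi$ and $\eta$, so $T$ is self-adjoint for $g$. It is
therefore diagonalizable with real eigenvalues $\pm\lambda$, and
\begin{equation}\label{det}
\det T<0\quad\mbox{wherever } T\neq0 .
\end{equation}

Let $z=x+iy$ be any smooth coordinate on an open subset of $\Sigma$. It need
not be conformal for $g$ or for the induced metric. As $T$ is trace free, there
are real functions $u,v,w$ with
\begin{equation}\label{T}
T\partial_x=u\,\partial_x+v\,\partial_y,\qquad
T\partial_y=w\,\partial_x-u\,\partial_y .
\end{equation}
We set
\begin{equation}\label{f}
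f:=u+iv=dz(T\partial_x).
\end{equation}

\begin{lemma}\label{jac}
On each compact subset of the coordinate domain there is a constant $C\ge0$
such that
\begin{equation}\label{J}
u_xv_y-u_yv_x\le C|f|^2 .
\end{equation}
\end{lemma}
{\it Proof.} All constants below, including those implied by ${\cal O}$, are
uniform on the given compact set. Write $g$ as a positive function times
$dx^2+2b\,dx\,dy+c\,dy^2$. The identity
$g(T\partial_x,\partial_y)=g(\partial_x,T\partial_y)$ reads $bu+cv=w-bu$, that
is,
\begin{equation}\label{w}
w=2bu+cv .
\end{equation}
By (\ref{dY}) and (\ref{T}), $Y_x=uX_x+vX_y$ and $Y_y=wX_x-uX_y$. Hence
$Y_{xy}=Y_{yx}$ becomes
$$ (u_y-w_x)X_x+(u_x+v_y)X_y=wX_{xx}-2uX_{xy}-vX_{yy}. $$
The right hand side is ${\cal O}(|f|)$ by (\ref{w}). Since $X_x$ and $X_y$ are
linearly independent, both coefficients on the left are ${\cal O}(|f|)$.
Computing $w_x$ from (\ref{w}), we find
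$$ v_y=-u_x+{\cal O}(|f|),\qquad u_y=2bu_x+cv_x+{\cal O}(|f|), $$
and so
$$ u_xv_y-u_yv_x=-\bigl(u_x^2+2bu_xv_x+cv_x^2\bigr)+{\cal O}(|f|\,|f_x|). $$
The quadratic form in parentheses is positive definite, because $g$ is. Thus
there are constants $\delta,M>0$ with
$$ u_xv_y-u_yv_x\le-\delta|f_x|^2+M|f|\,|f_x|\le\frac{M^2}{4\delta}\,|f|^2 . $$
{\bf q.e.d.}

\section{Winding Numbers}
Inequality (\ref{J}) alone controls the sign of a winding number, whatever the
zero set of $f$ may be.

\begin{prop}\label{wind}
Let $f=u+iv$ be a smooth function on a closed disc $B\subset{\bf C}$ which
satisfies (\ref{J}) on $B$ and has no zero on $\partial B$. Then the winding
number $N$ of $f$ about $0$, taken counterclockwise along $\partial B$,
satisfies $N\le0$.
\end{prop}
{\it Proof.} For $\epsilon>0$, Green's formula and (\ref{J}) give
\begin{equation}\label{green}
\oint_{\partial B}\frac{u\,dv-v\,du}{|f|^2+\epsilon}
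=\int_B\frac{2\epsilon\,(u_xv_y-u_yv_x)}{(|f|^2+\epsilon)^2}\,dx\,dy
\le 2C\int_B\frac{\epsilon|f|^2}{(|f|^2+\epsilon)^2}\,dx\,dy .
\end{equation}
Let $\epsilon\to0$. The left hand side tends to $2\pi N$, since $f\neq0$ on
$\partial B$. The last integrand lies between $0$ and $1/4$. It vanishes where
$f=0$, and it tends to $0$ where $f\neq0$. By dominated convergence the right
hand side tends to $0$. {\bf q.e.d.}

\section{Proof of Main Result}
From now on $\Sigma$ is closed and of genus zero, and $\Lambda$ is constant.

\begin{lemma}\label{umb}
The field $T$ vanishes identically.
\end{lemma}
{\it Proof.} Suppose that $T\neq0$ at some point $p$. Choose any diffeomorphism
$z:\Sigma\to{\bf C}\cup\{\infty\}$ with $z(p)=\infty$. Then (\ref{f}) defines a
smooth function $f$ on ${\bf C}$, and by Lemma \ref{jac} it satisfies an
inequality (\ref{J}) on every closed disc.

Near $p$ we use the coordinate $\zeta=1/z$. Every real linear map of ${\bf C}$
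has the form $\eta\mapsto\alpha\eta+\beta\bar\eta$, and its determinant is
$|\alpha|^2-|\beta|^2$. So there are continuous complex functions
$\alpha,\beta$ near $p$ such that
$$ d\zeta(T\xi)=\alpha\,d\zeta(\xi)+\beta\,\overline{d\zeta(\xi)} $$
for all tangent vectors $\xi$, and (\ref{det}) gives $|\alpha(p)|<|\beta(p)|$.
Since $dz=-z^2\,d\zeta$ and $d\zeta(\partial_x)=-z^{-2}$, at $z=Re^{i\theta}$
with $R$ large we have
$$ f=-z^2\,d\zeta(T\partial_x)
    =z^2\bigl(\alpha z^{-2}+\beta\bar z^{-2}\bigr)
    =\alpha+\beta e^{4i\theta}. $$
If $R$ is large enough, it follows that for all $\theta$
$$ \bigl|f(Re^{i\theta})-\beta(p)e^{4i\theta}\bigr|
   \le|\alpha|+|\beta-\beta(p)|<|\beta(p)| . $$
The segment from $f(Re^{i\theta})$ to $\beta(p)e^{4i\theta}$ therefore misses
$0$. Hence $f$ has no zero on the circle $|z|=R$, and its winding number there
is $4$. This contradicts Proposition \ref{wind}. {\bf q.e.d.}

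\bigskip

\noindent{\it Proof of Theorem \ref{main}.} By Lemma \ref{umb},
$$ d\nu=-\frac{\Lambda}{2}\,A^{-1}. $$
If $\Lambda$ were zero, $\nu$ would be constant. Then $X$ would immerse
$\Sigma$ in a plane, with an image both open and compact, which is impossible.
So $\Lambda\neq0$, and $d\nu$ is everywhere invertible. As $\Sigma$ is compact,
$\nu:\Sigma\to S^2$ is a covering map, and hence a diffeomorphism. Finally,
(\ref{dY}) and Lemma \ref{umb} show that $Y$ is a constant vector $x_0$.
Therefore
$$ X=x_0-\frac{2}{\Lambda}\,\tilde\chi\circ\nu , $$
and this is a diffeomorphism of $\Sigma$ onto $x_0-(2/\Lambda)W$. {\bf q.e.d.}

\begin{remark}\rm
The proof only needs $\gamma$ and $X$ to be of class $C^3$. In that case $Y$ is
$C^2$ and $f,b,c$ are $C^1$, which suffices for Lemma \ref{jac}. The equality
in (\ref{green}) extends to $C^1$ functions $f$ by smooth approximation.
\end{remark}

\end{document}
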